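\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of an explicit zero density estimate]{A short proof of an explicit zero density estimate for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadiri, Lumley, and Ng gave an explicit form of Ingham's 1937 bound for $N(\s,T)$, the number of zeros of the Riemann zeta function to the right of $\s$ and below height $T$. We give a short proof that
$N(\s,T)\le 8^{2\s-1}T^{\frac83(1-\s)}(\log T)^{5-2\s}$ for $\s\ge0.52$ and $T\ge e^{24}$, and we deduce their theorem for every choice of its parameters. The zeros are counted by one application of Cauchy's formula in a half-plane.
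\end{abstract}

\maketitle

\section{Introduction}
Write $\varrho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, listed with multiplicity. For $\frac12<\s<1$ and $T>0$ put
\[
N(\s,T)=\#\{\varrho:\ \beta>\s,\ 0<\gamma<T\}.
\]
Platt \cite{Pla} verified that $\beta=\frac12$ whenever $|\gamma|\le H_0$, where
\[
H_0=3.0610046\cdot10^{10}.
\]

The study of $N(\s,T)$ by means of a mollifier goes back to Bohr and Landau \cite{BL} and to Carlson \cite{Car}. In 1937 Ingham \cite{Ing} combined it with subconvexity to obtain $N(\s,T)\ll T^{\frac83(1-\s)}(\log T)^5$. Ramar\'e \cite{Ram} made this explicit, and Kadiri, Lumley, and Ng \cite{KLN} reduced the constants considerably. Since then, Chourasiya \cite{Cho} has treated Carlson's estimate, and Chourasiya and Simoni\v c \cite{CS} have treated Ingham's estimate of 1940. Chourasiya, Paloj\"arvi, and Trudgian \cite{CPT} have inserted stronger inputs into the argument of \cite{KLN}, and their bounds are asymptotically sharper than those below. The proofs in \cite{KLN,Cho,CS,CPT} all apply Littlewood's lemma to a rectangle and then estimate its four sides.

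Far deeper results have recently been announced. The preprint \cite{OAI} gives the zero-free half-plane $\Re s>\frac78$, and a footnote in \cite{CPT} mentions an announced proof of the Riemann Hypothesis. We use nothing of this kind. Our aim is a simple proof of the main theorem of \cite{KLN}, by way of the following bound.

\begin{thm}\label{main}
Let $T\ge e^{24}$ and $0.52\le\s<1$. Then
\begin{equation}\label{new}
N(\s,T)\le 8^{2\s-1}\,T^{\frac83(1-\s)}(\log T)^{5-2\s}.
\end{equation}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{KLN}}]\label{KLNthm}
Let $\frac{10^9}{H_0}\le k\le1$, $\alpha,\delta,d>0$, and $1002\le H<H_0$. With $\eta_0=0.23622\ldots$, let $\eta_0<\eta<\frac12$ and $1+\eta_0\le\mu\le1+\eta$. If $\frac12+\frac d{\log H_0}<\s<1$ and $T\ge H_0$, then
\begin{multline}\label{KLN1}
N(\s,T)\le\frac{(T-H)\log T}{2\pi d}
\log\Big(1+\frac{\mathcal C_1(\log kT)^{2\s}(\log T)^{4(1-\s)}T^{\frac83(1-\s)}}{T-H}\Big)\\
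+\frac{\mathcal C_2}{2\pi d}(\log T)^2,
\end{multline}
and hence
\begin{equation}\label{KLN2}
N(\s,T)\le\frac{\mathcal C_1}{2\pi d}(\log kT)^{2\s}(\log T)^{5-4\s}T^{\frac83(1-\s)}+\frac{\mathcal C_2}{2\pi d}(\log T)^2.
\end{equation}
Here $\mathcal C_1$ and $\mathcal C_2$ are the constants of \cite{KLN}, recalled in Section \ref{constants}.
\end{thm}

The statement in \cite{KLN} asks for $\delta\ge1$, while its tables use $\delta$ near $0.3$, so we allow every $\delta>0$. At $\s=0.9$ the optimized form of \eqref{KLN2} is $11.499\,T^{\frac4{15}}(\log T)^{\frac{16}5}+3.186(\log T)^2$, and \eqref{new} gives $5.279\,T^{\frac4{15}}(\log T)^{\frac{16}5}$.

The simplification comes from replacing the rectangle by a half-plane and evaluating the mollified zeta function at a real point near $T$. Only one boundary line remains. The argument estimates on the horizontal sides, the lower bound on the right side, and the divisor sums that they require all disappear. The weight that arises is the Cauchy density. It needs no further smoothing, and its mean value theorem is elementary, so the Montgomery--Vaughan inequality is not needed. We prove all the arithmetic estimates that we use.

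Apart from textbook analysis, Theorem \ref{main} rests only on the subconvexity bound \eqref{HPY}. To deduce Theorem \ref{KLNthm} we bound $\mathcal C_1$ and $\mathcal C_2$ from below. Platt's verification and the explicit Riemann--von Mangoldt formula then cover the range in which \eqref{KLN1} is weaker than the trivial count.

\section{Setting up the proof}
\subsection{The mollifier and its mean square}
Fix $T\ge e^{24}$ and put $L=\log T\ge24$. Let
\[
M(s)=\sum_{n\le T}\frac{\mu(n)}{n^s},\qquad f(s)=1-\zeta(s)M(s).
\]
For $\Re s>1$ we have
\[
f(s)=\sum_{n>T}\frac{\lambda(n)}{n^s},\qquad\text{where }\ \lambda(n)=\sum_{m\mid n,\ m>T}\mu(m).
\]
As in \cite{Ing}, we remove the pole with the factor $1-\frac1s$, whose modulus is at most $1$ for $\Re s\ge\frac12$. Set
\begin{equation}\label{gh}
g=\Big(1-\frac1s\Big)f,\qquad h=\Big(1-\frac1s\Big)\zeta M,\qquad\text{so that }\ 1-h=g+\frac1s.
\end{equation}
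These functions are holomorphic in $\Re s\ge\frac12$. They are $O_T(|s|^{1/3})$ there, by the convexity bound for $\zeta$ \cite[\S5.1]{Tit}.

For $a>0$ let $dP_a(t)=\frac{a\,dt}{\pi(a^2+t^2)}$, a probability measure on $\mathbb R$. For $\s\ge\frac12$ define
\[
\|F\|_\s^2=\frac T\pi\int_{\mathbb R}\Big|\frac{F(\s+it)}{\s+it+T}\Big|^2dt
=\frac T{T+\s}\int_{\mathbb R}|F(\s+it)|^2\,dP_{T+\s}(t).
\]

\subsection{Counting the zeros with Cauchy's formula}
Blaschke products over zeros of $\zeta$ are familiar from the Nyman--Beurling criterion; see Nikolski \cite{Nik}, Balazard, Saias, and Yor \cite{BSY}, and Burnol \cite{Bur}. We evaluate such a product so far to the right that all heights up to $T$ receive comparable weights.

\begin{lem}\label{count}
If $\frac12\le\s'<\s<1$, then
\[
(\s-\s')N(\s,T)\le0.251\,T\,\|1-h\|_{\s'}^2 .
\]
\end{lem}
\begin{proof}
Put $a=T+\s'$ and $w=\s'+a$. All integrals are over the line $s=\s'+it$, on which $a^2+t^2=(s+T)(w-s)$. If $F$ is holomorphic and $O(|s|^{1/3})$ in $\Re s\ge\s'$, then closing the contour to the right gives
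\begin{equation}\label{cauchy}
F(w)=\int F\,dP_a .
\end{equation}
Let
\[
B(s)=\prod_\varrho\frac{s-\varrho}{s+\overline\varrho-2\s'},
\]
where $\varrho$ runs over the $2N(\s,T)$ zeros with $\beta>\s$ and $0<|\gamma|<T$. Then $|B|=1$ on the line, and \eqref{cauchy} applies both to $h$ and to $h/B$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\frac{|h(w)|^2}{|B(w)|^2}\le\int|h|^2dP_a=|h(w)|^2+\int|h-h(w)|^2dP_a\le|h(w)|^2+\frac aT\|1-h\|_{\s'}^2 .
\end{equation}
The last step holds because $\int|h-c|^2dP_a$ is least when $c$ is the mean $h(w)$. On the other hand, with $x=\beta-\s'\in(\s-\s',\frac12)$,
\[
\frac1{|B(w)|^2}=\prod_\varrho\Big(1+\frac{4ax}{(a-x)^2+\gamma^2}\Big)\ge1+\frac{8a(\s-\s')N(\s,T)}{a^2+T^2}.
\]
Together with \eqref{CS}, this gives
\[
|h(w)|^2(\s-\s')N(\s,T)\le\frac{a^2+T^2}{8T}\,\|1-h\|_{\s'}^2 .
\]
Since $w>T$ and $|\lambda(n)|\le n$, we have $|f(w)|\le\sum_{n>T}n^{-3}<1/T$. Thus $|h(w)|\ge1-2/T$. The lemma follows from $a<T+1$ and $T>10^{10}$.
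\end{proof}

\subsection{Convexity}
Following Ingham, we estimate the mean square by interpolation. We need the following case of a theorem of Hardy, Ingham, and P\'olya \cite{HIP}.

\begin{lem}\label{convex}
Let $F$ be $g$ or $1-h$. For $\s_1,\s_2\ge\frac12$ and $0\le\theta\le1$,
\[
\|F\|_{\theta\s_1+(1-\theta)\s_2}\le\|F\|_{\s_1}^\theta\|F\|_{\s_2}^{1-\theta}.
\]
\end{lem}
\begin{proof}
We have $F(s)/(s+T)\ll_T(1+|t|)^{-2/3}$ uniformly in $\Re s\ge\frac12$. By the Paley--Wiener theorem \cite[Theorem 19.2]{Rud}, this function is a Laplace transform $\int_0^\infty\phi(u)e^{-su}du$ in $\Re s>\frac12$. Plancherel's theorem gives $\|F\|_\s^2=2T\int_0^\infty|\phi(u)|^2e^{-2\s u}du$, and this persists in the limit $\s\to\frac12$. Now apply H\"older's inequality.
\end{proof}

It therefore suffices to bound $\|1-h\|_\s$ at $\s=\frac12$ and at $\s=1$.

\section{Preliminary lemmas}
\subsection{A bound for the zeta function}
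Hiary, Patel, and Yang \cite{HPY} proved that
\begin{equation}\label{HPY}
|\zeta(\tfrac12+it)|\le0.618\,t^{1/6}\log t\qquad(t\ge3).
\end{equation}
Their work repairs and sharpens the estimate with constant $0.63$ that is quoted in \cite{KLN}.

\begin{lem}\label{zeta}
Let $a=T+\frac12$. For all real $x$,
\[
|\zeta(\tfrac12+iax)|^2\le0.382\,T^{1/3}L^2(1+x^2)^{1/4}.
\]
\end{lem}
\begin{proof}
Put $Z=0.618\,a^{1/6}\log a$, so that $Z^2\le0.382\,T^{1/3}L^2$. For $|t|\le3$, the formula $\zeta(s)=\frac s{s-1}-s\int_1^\infty\{u\}u^{-s-1}du$ gives $|\zeta(\frac12+it)|<8<Z$. With \eqref{HPY}, this shows that $|\zeta(\frac12+iax)|\le Z$ for $|x|\le1$. For $|x|>1$, \eqref{HPY} gives the bound
\[
Z|x|^{1/6}\Big(1+\frac{\log|x|}{24}\Big)\le Z|x|^{1/4}.\qedhere
\]
\end{proof}

\subsection{Arithmetic sums}
\begin{lem}\label{mobius}
For all integers $q,N\ge1$,
\begin{equation}\label{GR}
\Big|\sum_{m\le N,\ (m,q)=1}\frac{\mu(m)}m\Big|\le1 .
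\end{equation}
Moreover,
\begin{equation}\label{sqfree}
\sum_{n\le T}\frac{\mu^2(n)}n\Big(1+\frac{2n}T\Big)\le0.814\,L .
\end{equation}
\end{lem}
\begin{proof}
The bound \eqref{GR} is due to Granville and Ramar\'e \cite[Lemma 10.2]{GR} (see also \cite{Tao}), and we recall the argument. Let $A$ count the $n\le N$ all of whose prime factors divide $q$. Then $A=\sum_{(m,q)=1}\mu(m)\lfloor N/m\rfloor$. So $N$ times the sum in \eqref{GR} differs from $A$ by at most $\#\{2\le m\le N:(m,q)=1\}\le N-A$.

For \eqref{sqfree}, let $S(x)=\sum_{n\le x}1/n$, so that $\log x\le S(x)\le1+\log x$ for $x\ge1$. Discarding the multiples of $4$ and of $9$, we bound the sum by
\[
S(T)-\tfrac14S(T/4)-\tfrac19S(T/9)+\tfrac1{36}S(T/36)+2\le\tfrac23L+3.52\le0.814\,L.\qedhere
\]
\end{proof}

The next proof uses Selberg's diagonalization, as do \cite{DIT} and \cite{Ram}. Applying it to the divisors larger than $T$ retains the factor $T^{-\e}$.

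\begin{lem}\label{lambda}
For $0<\e\le1$,
\[
\sum_{n>T}\frac{\lambda(n)^2}{n^{1+\e}}\le\frac{5(1+\e)}{\e^2\,T^{\e}}.
\]
\end{lem}
\begin{proof}
Put $\tau=1+\e$ and $J(q)=q^\tau\prod_{p\mid q}(1-p^{-\tau})\le q^\tau$, so that $n^\tau=\sum_{q\mid n}J(q)$. All the series below converge absolutely. Expanding the square gives
\begin{align*}
\sum_n\frac{\lambda(n)^2}{n^\tau}
&=\zeta(\tau)\sum_{m_1,m_2>T}\frac{\mu(m_1)\mu(m_2)(m_1,m_2)^\tau}{(m_1m_2)^\tau}\\
&=\zeta(\tau)\sum_qJ(q)\Big(\sum_{m>T,\ q\mid m}\frac{\mu(m)}{m^\tau}\Big)^2
\le\zeta(\tau)\sum_q\frac{R_q^2}{q^\tau},
\end{align*}
where $R_q=\sum_{m>T/q,\,(m,q)=1}\mu(m)m^{-\tau}$. If $q\le T$, then \eqref{GR} and partial summation give $|R_q|\le2(q/T)^\e$. If $q>T$, then $R_q=\prod_{p\nmid q}(1-p^{-\tau})$ lies in $(0,1)$. The resulting majorant of $R_q^2q^{-\tau}$ is non-increasing for real $q>0$. Hence
\[
\sum_q\frac{R_q^2}{q^\tau}\le\frac4{T^{2\e}}\int_0^Tu^{\e-1}du+\int_T^\infty u^{-1-\e}du=\frac5{\e T^\e}.
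\]
Finally, $\zeta(\tau)\le(1+\e)/\e$.
\end{proof}

\subsection{A mean value theorem for the Cauchy weight}
Cauchy means of Dirichlet polynomials are studied by Lubinsky \cite{Lub} and Weber \cite{Web}. We need only a simple upper bound.

\begin{lem}\label{MV}
If $a\ge T+\frac12$ and $\sum|c_n|<\infty$, then
\[
\int_{\mathbb R}\Big|\sum_{n\ge1}c_nn^{-it}\Big|^2dP_a(t)\le\sum_{n\ge1}|c_n|^2\Big(1+\frac{2n}T\Big).
\]
\end{lem}
\begin{proof}
Since $\int e^{iut}dP_a(t)=e^{-a|u|}$, the left side is $\sum_{m,n}c_m\overline{c_n}\min(\frac mn,\frac nm)^a$. Use $2|c_mc_n|\le|c_m|^2+|c_n|^2$ and
\begin{align*}
\sum_{m\ne n}\min\Big(\frac mn,\frac nm\Big)^a&\le\int_0^n\Big(\frac un\Big)^adu+\int_n^\infty\Big(\frac nu\Big)^adu\\
&=\frac{2n}{a-1/a}\le\frac{2n}T.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorems}
\subsection{Bounding the mean square at $\s=\frac12$}
\begin{lem}\label{half}
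Both $\|g\|_{1/2}^2$ and $\|1-h\|_{1/2}^2$ are at most $0.52\,T^{1/3}L^3$.
\end{lem}
\begin{proof}
Let $a=T+\frac12$ and $u\ge0$. Lemma \ref{MV} for the measure $P_{a\sqrt{1+u}}$, together with \eqref{sqfree}, gives
\[
\int_{\mathbb R}\frac{|M(\frac12+iax)|^2}{1+u+x^2}\,dx\le0.814\,L\int_{\mathbb R}\frac{dx}{1+u+x^2}.
\]
Integrate against $u^{-3/4}du$ over $u>0$. This turns $(1+u+x^2)^{-1}$ into a constant multiple of $(1+x^2)^{-3/4}$ on both sides. Also
\[
\frac1\pi\int_{\mathbb R}\frac{dx}{(1+x^2)^{3/4}}=\frac{\Gamma(1/4)}{\sqrt\pi\,\Gamma(3/4)}<1.67 .
\]
By Lemma \ref{zeta}, therefore,
\[
\|\zeta M\|_{1/2}^2\le0.382\cdot0.814\cdot1.67\,T^{1/3}L^3<0.5193\,T^{1/3}L^3 .
\]
On the critical line, $|g|$ and $|1-h|$ are at most $|\zeta M|+1$. Since $\|1\|_{1/2}\le1$ and $T^{1/3}L^3>10^7$, the triangle inequality completes the proof.
\end{proof}

\subsection{Bounding the mean square at $\s=1$}
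\begin{lem}\label{one}
We have $\|1-h\|_1^2\le4.16\,L^2/T$.
\end{lem}
\begin{proof}
Take $\e=4/(L-4)$, so that $(1+\e)/\e^2=L(L-4)/16$. Apply Lemma \ref{MV} to $f$, and then Lemma \ref{lambda} with the parameters $1$ and $\e$:
\begin{align*}
\|g\|_{1+\e/2}^2&\le\frac1{T^\e}\sum_{n>T}\frac{\lambda(n)^2}{n^2}+\frac2T\sum_{n>T}\frac{\lambda(n)^2}{n^{1+\e}}\\
&\le\frac{10+\frac58L(L-4)}{T^{1+\e}}\le\frac{5L^2}{8T^{1+\e}}.
\end{align*}
Put $\theta=4/L$. Then $\frac\theta2+(1-\theta)(1+\frac\e2)=1$ and $(1-\theta)(1+\e)=1$. Lemmas \ref{convex} and \ref{half} give
\[
\|g\|_1^2\le\big(0.52\,T^{1/3}L^3\big)^\theta\Big(\frac{5L^2}{8T^{1+\e}}\Big)^{1-\theta}
=\frac58e^{4/3}(0.832L)^{4/L}\,\frac{L^2}T\le3.91\,\frac{L^2}T,
\]
because $(0.832L)^{4/L}$ decreases for $L\ge24$. Directly from the definition, $\|1/s\|_1^2\le1/T$. So \eqref{gh} yields
\[
\|1-h\|_1^2\le(1.98L+1)^2/T\le4.16\,L^2/T.\qedhere
\]
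\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\s'=\s-\frac1{2.8L}$, which exceeds $\frac12$. Since $4.16=8\cdot0.52$, Lemmas \ref{convex}, \ref{half}, and \ref{one} give
\begin{align*}
\|1-h\|_{\s'}^2&\le0.52\,\big(T^{1/3}L^3\big)^{2-2\s'}\big(8L^2/T\big)^{2\s'-1}\\
&=0.52\cdot8^{2\s-1}T^{\frac83(1-\s)-1}L^{4-2\s}\,\big(T^{8/3}L^2/64\big)^{\s-\s'}.
\end{align*}
As $\log(L/8)\le L/(8e)$, we have $\log(T^{8/3}L^2/64)<2.8L$. The last factor is therefore at most $e$. By Lemma \ref{count},
\[
N(\s,T)\le2.8\cdot0.251\cdot0.52\,e\cdot8^{2\s-1}T^{\frac83(1-\s)}L^{5-2\s},
\]
and $2.8\cdot0.251\cdot0.52\,e<0.994$. \qed

\subsection{The constants of Kadiri, Lumley, and Ng}\label{constants}
This subsection involves only calculus. Assume the hypotheses of Theorem \ref{KLNthm}, and write
\[
L_0=\log H_0,\quad K=\log kH_0,\quad y=2\alpha,\quad b=2\s-1,\quad \nu=\frac{2d}{L_0}+\frac{2\delta b}{K+2\delta}.
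\]
Then $20<K\le L_0$, $24<L_0<24.15$, and $2d/L_0<\nu<2b$. The definition \cite[(4.72)]{KLN} reads
\begin{multline*}
\mathcal C_1=\frac{\mathcal U^{1-b+\nu}\,\mathcal V^{b}}{2(1-1/H)^2}
\exp\Big(\frac{8\delta b}3\max\Big(1,\frac{L_0}{K+2\delta}\Big)\\
+\frac{4\delta b\log L_0}{K+2\delta}+\frac{2d}{L_0}\log\frac{L_0^2}K+\frac{8d}3+y\Big).
\end{multline*}
On collecting the integrals in the definition of $\mathcal U$ and evaluating those in $\mathcal V$, we have
\begin{align*}
\mathcal U&=4yC_4e^{y/(4H_0^2)}\int_0^\infty xe^{-yx^2}\Big(x+\frac{kC_2}{C_1}\Big)
\Big(x^{1/6}\Big(1+\frac{\log x}{L_0}\Big)+\frac{a_2}{a_1H_0^{1/6}L_0}\Big)^2dx,\\
\mathcal V&=e^{y(1+\delta/K)^2/H_0^2}\Big(2C_5+\frac{2\pi m_0C_6}{kH_0}+\frac{C_6}k\sqrt{\frac\pi y}\Big).
\end{align*}
Here $a_1=0.63$, $a_2=2.851$, $m_0=(1+\frac23\sqrt{6/5})^{1/2}$, and, with $\gamma_0$ denoting Euler's constant,
\begin{gather*}
C_1=\frac6{\pi^2}+\frac{1.048}K,\qquad C_2=\pi m_0\Big(\frac{0.62}K+\frac{C_1}{kH_0}\Big),\\
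C_4=a_1^2\Big(\sqrt{C_1}+\frac1{(a_2-6a_1/e)\sqrt K}\Big)^2>0.355,\\
C_5=\frac{0.529\,\pi m_0}{2\delta}\Big(1+\frac{2\delta}K\Big)^2e^{2\delta\gamma_0/K}>\frac{1.093}\delta,\\
C_6=\frac{0.529}{5\delta e^\delta}\Big(1+\frac\delta K\Big)^2+\frac{0.605\,e^{-2\delta}}{K^2}>\frac{0.1058}{\delta e^\delta}.
\end{gather*}

The second constant \cite[(4.73)]{KLN} is $\mathcal C_2=C_7(\mu-\s+d/L_0)+C_8$, where
\begin{gather*}
C_7=\frac{2(1+2\eta)+2\pi(1+\eta)}{\log2}+\frac{b_9}{L_0},\\
b_9=\pi+\frac1{\log2}\Big(\pi\log\frac{b_5b_7}{(1-b_6^2)^2}+2(1+2\eta)\log\frac{b_8}{2\pi}\Big).
\end{gather*}
Of the remaining quantities we need only that, by their definitions, $b_5>1$, $0<b_6<1$, $b_7>9$, $b_8>1$, and $C_8>0$. It follows that $b_9>0$ and $C_7>2\pi$. Thus, for $T\ge H_0$,
\begin{equation}\label{C2}
\frac{\mathcal C_2}{2\pi d}L^2\ge\frac{L^2}{L_0}\ge L .
\end{equation}

\begin{lem}\label{C1}
Let $c=0.93\cdot8^{2\s-1}$ if $\s\ge\frac58$, and $c=\frac12$ otherwise. For $T\ge H_0$,
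\[
\mathcal C_1(\log kT)^{2\s}\ge c\,e^{2.8d}L^{2\s}.
\]
\end{lem}
\begin{proof}
Dropping factors that are at least $1$, we get
\begin{equation}\label{C1low}
\mathcal C_1\ge\tfrac12e^{8d/3+y}\,\mathcal U^{1-b}(L_0\,\mathcal U)^\nu\big(e^{8\delta/3}\mathcal V\big)^b .
\end{equation}
We shall use $e^uu^{-r}\ge(e/r)^r$ for $u,r>0$. The arithmetic-geometric mean inequality $P+Q\ge4(P^3Q/27)^{1/4}$ gives
\[
e^{8\delta/3}\mathcal V\ge\frac{e^{8\delta/3}}\delta\Big(2.186+\frac{0.1875\,e^{-\delta}}{k\sqrt y}\Big)
\ge\frac{2.075\,e^{29\delta/12}}{\delta\,k^{1/4}y^{1/8}}\ge\frac{13.6}{k^{1/4}y^{1/8}}.
\]
Next, the inequality $\max(u,0)^2\ge\max(2u-1,0)$ gives
\[
\mathcal U\ge1.42\,y\int_0^\infty x^{7/3}\max\Big(1+\frac{2\log x}{L_0},0\Big)e^{-yx^2}dx .
\]
If $y\le3$, we replace the maximum by its first entry. Since $\Gamma'(5/3)>0$, this yields
\[
\mathcal U\ge0.71\,\Gamma(\tfrac53)\Big(1-\frac{\log y}{L_0}\Big)y^{-2/3}\ge0.61\,y^{-2/3},
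\qquad(L_0\,\mathcal U)^\nu\ge6^\nu .
\]
If $y>3$, we keep only $x\ge\frac12$, where $x^{4/3}(1+2L_0^{-1}\log x)>0.37$. This yields
\[
\mathcal U\ge\tfrac14e^{-y/4},\qquad(L_0\,\mathcal U)^\nu\ge6^\nu e^{-by/2}.
\]
As $6^\nu e^{8d/3}\ge e^{2.8d}$, \eqref{C1low} now shows that $\mathcal C_1\ge\frac12e^{2.8d}k^{-b/4}\Phi(b)$, where
\[
\Phi(b)=\begin{cases}
e^y\,(0.61\,y^{-2/3})^{1-b}(13.6\,y^{-1/8})^b&\text{if }y\le3,\\[2pt]
(\frac14e^{3y/4})^{1-b}(13.6\,y^{-1/8}e^{y/2})^b&\text{if }y>3.
\end{cases}
\]
In both cases
\[
\Phi(0)\ge1.5,\qquad\Phi(\tfrac14)\ge3.15>1.86\cdot8^{1/4},\qquad\Phi(1)\ge19>1.86\cdot8 .
\]
For $y\le3$ this follows on taking $r=\frac23,\frac{17}{32},\frac18$, for which $(e/r)^r$ exceeds $2.55$, $2.38$, $1.46$ respectively. For $y>3$ it follows from $\Phi(b)\ge2.3^{1-b}\,50^b$. Since $\log\Phi$ is affine in $b$, we have $\Phi(b)\ge1.86\cdot8^b$ on $[\frac14,1]$ and $\Phi(b)\ge1.5$ on $[0,\frac14]$.

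Finally, $L/\log kT=1+\log(1/k)/\log kT\le k^{-1/20}$. Hence
\[
\mathcal C_1(\log kT)^{2\s}\ge\tfrac12\,k^{(1-4b)/20}\,\Phi(b)\,e^{2.8d}L^{2\s}.
\]
The power of $k$ is at least $1$ if $b\ge\frac14$, and at least $k^{1/20}>0.8$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{KLNthm}}
Let $N(t)$ count all non-trivial zeros with $0<\gamma\le t$. Rosser \cite{Ros} showed that
\[
\Big|N(t)-\frac t{2\pi}\log\frac t{2\pi e}\Big|\le0.137\log t+0.443\log\log t+2.463\qquad(t\ge2).
\]
The right side is less than $L$ for $H_0\le t\le T$. A zero counted by $N(\s,T)$ has $\gamma>H_0$ and is paired with the zero $1-\overline\varrho$. This gives the trivial count
\begin{equation}\label{trivial}
N(\s,T)\le\frac{N(T)-N(H_0)}2\le\frac{(T-H)L}{4\pi}+L .
\end{equation}

We also need the inequality
\begin{equation}\label{log}
\log(1+ze^x)\ge x\min(2.44z,\tfrac15)\qquad(x,z\ge0).
\end{equation}
For $z_0=4^4/5^5$, the arithmetic-geometric mean inequality gives $1+z_0e^x\ge e^{x/5}$. The left side of \eqref{log} is concave and increasing in $z$ and vanishes at $z=0$. It is therefore at least $\frac x5\min(z/z_0,1)$, which proves \eqref{log}.

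Now take $z=c\,T^{\frac83(1-\s)}L^{4-2\s}/(T-H)$, with $c$ as in Lemma \ref{C1}. By that lemma, \eqref{C2}, and \eqref{log}, the right side of \eqref{KLN1} is at least
\begin{equation}\label{final}
\frac{2.8}{2\pi}(T-H)L\min(2.44z,\tfrac15)+L .
\end{equation}
If the minimum is $\frac15$, then \eqref{final} exceeds the bound \eqref{trivial}. Otherwise $z<1$. This forces $\s\ge\frac58$, since $z\ge L^2/2$ when $\s<\frac58$. As $2.8\cdot2.44\cdot0.93>2\pi$, the quantity \eqref{final} then exceeds the bound \eqref{new}, which applies because $H_0>e^{24}$. This proves \eqref{KLN1}, and \eqref{KLN2} follows from $\log(1+u)\le u$. \qed

\section{Numerical comparison}
Table \ref{tab} compares the coefficient in \eqref{new}, rounded up, with the optimized values of $A=\mathcal C_1/(2\pi d)$ in \cite[Table 1]{KLN}. Every row there has $k\ge\frac12$, so that $(\log kT)^{2\s}\ge0.94\,L^{2\s}$, and the rows omitted here have $A>8$. Thus Theorem \ref{main} alone implies every bound in that table. The bounds in \cite[Table 2]{KLN} concern $N(\s,H_0)$, which is zero by \cite{Pla}.

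\begin{table}[ht]
\caption{Leading coefficients in \eqref{KLN2} and \eqref{new}.}\label{tab}
\begin{tabular}{|c|c|r|r|}
\hline
$\s$&$k$&$A$&$8^{2\s-1}$\\
\hline
0.60&0.5&2.177&1.516\\
0.65&0.6&2.963&1.867\\
0.70&0.8&3.983&2.298\\
0.75&1.0&5.277&2.829\\
0.80&1.0&6.918&3.483\\
0.85&1.0&8.975&4.288\\
0.90&1.0&11.499&5.279\\
0.95&1.0&14.513&6.499\\
0.99&1.0&17.253&7.675\\
\hline
\end{tabular}
\end{table}

\end{document}
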